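# Braid types of thin periodic solutions of the three-body problem with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thickness of a solution of energy $-h$ is the number $\sup|1-2h/U|$. Montgomery asked how the set of braid types of periodic solutions grows with the thickness. We answer this for three bodies with arbitrary masses and small thickness. Below a positive threshold, the only non-central types are those of a close pair circled by a distant body. If $s$ is the ratio of the two winding numbers, the least thickness of such a type is asymptotic to an explicit multiple of $|s|^{5/3}$, or of $s^2$ when the pair has equal masses. The asymptotically optimal solutions come from paths joining two lines, continued by reflection.

A second reflection argument answers negatively Montgomery's question on isosceles scattering. For all but countably many mass ratios, only countably many radii admit a solution whose binary is circular in both the past and the future.

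**AMS classification number:** 70F07, 70F15, 70F16, 37J46

## 1. Introduction

Consider three masses $m_i>0$ with total mass $M$, positions $q_i$, and center of mass at the origin. Put
$$K=\tfrac12\sum m_i|\dot q_i|^2,\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad I=\sum m_i|q_i|^2 .$$
Newton's equations $m_i\ddot q_i=\partial U/\partial q_i$ are the Euler–Lagrange equations of the action $\mathcal A=\int(K+U)\,dt$. Solutions are always collision-free in what follows. On a solution of energy $K-U=-h<0$,
$$\ddot I=2(U-2h).\tag{1.1}$$
So $U$ has mean value $2h$ on a periodic solution. Montgomery [9] defines the *thickness* as the least $k$ such that $\frac{2h}{1+k}\le U\le\frac{2h}{1-k}$ at all times, that is,
$$k=\sup_t|1-2h/U|.$$
This number is invariant under scaling, and it vanishes on relative equilibria.

A planar periodic solution, with a period that need not be minimal, determines a conjugacy class of the pure braid group. We call this class its *type*. Question 3 of [9] asks how the set of types realized with thickness at most $k$ grows with $k$. Moeckel and Montgomery [8] realized every class modulo the center for equal or nearly equal masses, but their solutions have thickness close to 1. Montgomery expresses the hope that a variational scheme could produce thin solutions of rather arbitrary type. We know of no earlier result that bounds the thickness in terms of the type.

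In this paper we determine the growth as $k\to0$, including the leading constant. Let $\Delta^2$ be the braid of one rigid counterclockwise turn. Let $A_{ij}$ be one counterclockwise turn of a close pair $i,j$, with the third body at rest far away. Define
$$\tau_{12}(s)=\frac{15}{16}\,\frac{m_3\,|m_1-m_2|}{(m_1+m_2)^{2/3}M^{4/3}}\,|s|^{5/3}+\frac74\,\frac{m_3}{M}\,s^2,$$
and define $\tau_{13},\tau_{23}$ by permuting indices.

> **Coordinates and boundary conditions.** Identify the plane with $\mathbb C$ and choose units with $m_1+m_2=1$. Put $\kappa=m_1m_2$, $\nu=m_3/M$, and
> $$\xi=q_2-q_1=re^{i\theta},\qquad \eta=q_3-m_1q_1-m_2q_2=\rho e^{i\psi}.$$
> Put $w=e^{i\theta}$, $u=e^{i\psi}$ and
> $$L=r^2\dot\theta,\qquad \Lambda=\rho^2\dot\psi,\qquad \zeta=-iL\dot\xi-w .$$
> Thus $\zeta$ is the Laplace vector of the pair. For small $s\ne0$ let $\varphi=\pi s$. The admissible paths on $[0,\pi]$ satisfy
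> $$\xi(0)\ge0,\quad \eta(0)\in\mathbb R,\qquad \xi(\pi)\in-e^{i\varphi}[0,\infty),\quad \eta(\pi)\in e^{i\varphi}\mathbb R.\tag{1.2}$$

**Theorem 1.1 (Existence and extension).** *Fix any masses. For every small $s\neq0$ there is a solution satisfying (1.2) along which $\theta$ increases by $\pi+\varphi$ and $\psi$ by $\varphi$. For $s<0$ it can be taken to minimize $\mathcal A$ under (1.2). It extends to all times by*
$$q(-t)=\overline{q(t)},\qquad q(t+2\pi)=e^{2i\varphi}q(t).\tag{1.3}$$
*Its thickness is at most $(1+o(1))\tau_{12}(s)$ as $s\to0$. If $s=l/n$ with $n>0$, it is periodic of type $A_{12}^n\Delta^{2l}$.*

Let $k(\beta)$ be the infimum of the thickness over periodic solutions of type $\beta$, with $k(\beta)=\infty$ if there are none.

**Theorem 1.2 (Classification by thickness).** *Fix any three positive masses.*

1. **[Central types]** *$k(\Delta^{2l})=0$ for $l\ne0$.*
2. **[Hierarchical types]** *For nonzero integers $n,l$, as $l/n\to0$,*
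$$k(A_{ij}^n\Delta^{2l})=(1+o(1))\,\tau_{ij}(l/n).$$
3. **[Gap]** *For every $s_0>0$ there is $k_0>0$ with the following property. Every periodic solution of thickness less than $k_0$ has type $\Delta^{2l}$ with $l\neq0$, or type $A_{ij}^n\Delta^{2l}$ with $0<|l/n|<s_0$.*

*In particular, solutions of pseudo-Anosov type have thickness bounded away from zero.*

The last theorem concerns the spatial isosceles problem. Two masses $m_1=m_2=m$ turn about an axis at distance $r$ from it, and $m_3$ moves on the axis at height $z$ above them. Call a solution *elastic of radius $a$* if $r\to a$ and $|z|\to\infty$ as $t\to\pm\infty$. At energy $-h$, conservation of energy forces $a\le a_*:=m^2/(4h)$.

Question 5 of [9] asks whether every admissible radius occurs. It also asks whether $U$ can stay at or above the potential of the limiting circular binary, which is $m^2/(2a)$ in our notation. Such a solution would be an isosceles counterpart of Moeckel's orbits with large potential [7].

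**Theorem 1.3 (Elastic scattering).** *Fix $h>0$.*

1. *For any masses and any $a<a_*$, there is at most one elastic solution of radius $a$, up to isometries and time translation.*
2. *If $m_3/m$ lies outside a countable set, only countably many radii occur.*
3. *If $m_3/m$ is small enough, the set of radii that occur is countably infinite and lies in $[(1-C(m_3/m)^2)a_*,\,a_*]$, with $C$ an absolute constant. Moreover, every elastic solution has $U<m^2/(2a)$ at some time.*

**Remark 1.4.**

(1) The existence of lunar periodic solutions for arbitrary masses goes back to Moulton [11]. Retrograde minimizers for a large range of masses are due to Chen [3]. Minimizing between two subspaces of configurations and then reflecting is a technique of Chenciner–Montgomery [4], Chen [3] and Ouyang–Xie [12]. In Theorem 1.1 we claim only the thickness estimate as new.

(2) The numbers $15/16$ and $7/4$ come from the parallactic inequality and the variation of classical lunar theory [2]. The content of Theorem 1.2 is that no periodic solution does asymptotically better.

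(3) The gap uses Moeckel's computer-assisted proof of Saari's conjecture for three bodies [6], and our $k_0$ is not explicit. Question 3 remains open for thickness that is not small and for more than three bodies. We do not know whether the exceptional set in Theorem 1.3(2) is empty.

Section 2 constructs the solutions of Theorem 1.1. Section 3 estimates their thickness and proves Theorem 1.2. Section 4 treats the isosceles problem.

## 2. Existence, absence of collisions, and extension of paths joining two lines

We have $K=\frac\kappa2|\dot\xi|^2+\frac\nu2|\dot\eta|^2$ and $I=\kappa r^2+\nu\rho^2$. The angular momentum is $\kappa L+\nu\Lambda$. Put $D=\theta-\psi$. For bounded $\xi$ and large $\rho$, Taylor expansion gives
$$U=\frac\kappa r+\frac{m_3}\rho+\frac{\kappa m_3r^2}{4\rho^3}(1+3\cos2D)+O(\rho^{-4}),\tag{2.1}$$
$$\ddot\xi=-\frac{\xi}{r^3}+F,\qquad \ddot\rho=\frac{\Lambda^2}{\rho^3}-\frac M{\rho^2}+O(\rho^{-4}),\qquad\dot\Lambda=O(\rho^{-3}),\tag{2.2}$$
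where
$$F=\frac{m_3}{2\rho^3}(\xi+3u^2\bar\xi)+\frac{3m_3(m_1-m_2)}{8\rho^4}\big(\bar u\xi^2+2u|\xi|^2+5u^3\bar\xi^2\big)+O(\rho^{-5}).\tag{2.3}$$
We also use the exact identities
$$\frac{L^2}r=1+\operatorname{Re}(\bar\zeta w),\qquad \dot L=\operatorname{Im}(\bar\xi F),\qquad\dot\zeta=-i(\dot L\dot\xi+LF).\tag{2.4}$$

**Theorem 2.1.** *For small $s\ne0$ there is a solution on $[0,\pi]$ that satisfies (1.2), has $\dot r=\dot\rho=0$ at both ends, and along which $\theta$ and $\psi$ increase by $\pi+\varphi$ and $\varphi$. Uniformly on $[0,\pi]$, as $s\to0$,*
$$L\to1,\qquad\zeta\to0,\qquad s^2\rho^3\to M.\tag{2.5}$$
*For $s<0$ every minimizer of $\mathcal A$ under (1.2) is such a solution.*

*Proof.* **Case one: $s<0$.** The two boundary lines meet at the angle $|\varphi|$. Hence the kinetic term bounds $q(0)$, and $\mathcal A$ is coercive on the weakly closed set of $H^1$ paths satisfying (1.2). So a minimizer exists.

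Write $\mathcal A_0(\xi)=\int_0^\pi(\frac12|\dot\xi|^2+\frac1r)\,dt$. Gordon's theorem [5] states that a $2\pi$-periodic loop which meets $0$, or winds around it, has Kepler action at least $3\pi$.

If $\xi$ meets $0$, we run it forward and backward and get $\mathcal A_0\ge3\pi/2$. Otherwise $\theta$ increases by some $\Theta\equiv\pi+\varphi\pmod{2\pi}$. Multiply the polar angle by $\pi/|\Theta|$ and close the arc by reflection in the real axis. This shows that $\mathcal A_0\ge\frac{3\pi}2\min(1,\Theta^2/\pi^2)$. Therefore
$$\mathcal A_0\ge\tfrac{3\pi}2(1+s)^2\ \text{ always},\qquad \mathcal A_0\ge\tfrac{3\pi}2\ \text{ unless $\xi$ avoids $0$ and }\Theta=\pi+\varphi.\tag{2.6}$$

The circular arc $\xi_c=(1+s)^{-2/3}e^{i(1+s)t}$ has
$$\mathcal A_0(\xi_c)=\tfrac{3\pi}2(1+s)^{2/3}\le\tfrac{3\pi}2-\pi|s|.$$
Compare the minimizer with the test path $(\xi_c,\ |s|^{-2/3}e^{ist})$. By (2.6),
$$\mathcal A-\kappa\mathcal A_0\le C|s|^{2/3},\qquad \mathcal A_0\le C .$$
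The endpoints of $\xi$ lie on nearly opposite rays, so $\xi$ is bounded. The oscillation of $\eta$ is $O(|s|^{1/3})$. The boundary conditions then give $\rho\le C|s|^{-2/3}$, and the potential terms involving $m_3$ give $\rho\ge c|s|^{-2/3}$.

Now replace $\xi$ by $\xi_c$ and keep $\eta$. By (2.1) and minimality,
$$\mathcal A_0(\xi)\le\tfrac{3\pi}2-\pi|s|+Cs^2<\tfrac{3\pi}2 .$$
By (2.6) there is no collision and $\Theta=\pi+\varphi$. So the minimizer is a solution. The natural boundary conditions say that at each end the velocities are perpendicular to the boundary line.

It follows that $\zeta(0)\in\mathbb R$ and $\zeta(\pi)\in e^{i\varphi}\mathbb R$. By (2.3) and (2.4), both $L$ and $\zeta$ vary by $O(s^2)$. Hence $\zeta=O(|s|)$. Since $\int r^{-1}dt\le3\pi/2$, we have $r\geq2/3$ at some time, so $L$ is bounded away from zero. Then $\dot\theta=L^{-3}(1+O(|s|))$, and the value of $\Theta$ gives $L\to1$.

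Finally, $\ddot\rho$ vanishes at some time, so $\Lambda^2=(1+o(1))M\rho$ by (2.2). The increase of $\psi$ is thus $O(|s|)$. It is congruent to $\varphi$ modulo $\pi$, so it equals $\varphi$. This gives $s^2\rho^3\to M$.

**Case two: $s>0$.** Here we vary the initial data. Let $(x,y,X,Y)\in[-\frac14,\frac14]^4$. Start $\xi$ counterclockwise at an apsis on the positive real axis, with the data of the Kepler orbit of mean motion $1+s(1+x)$ and signed eccentricity $y=\zeta(0)$. Start $\eta$ with
$$\eta(0)=\rho_0=(M/s^2)^{1/3}(1+X),\qquad \dot\eta(0)=is\rho_0(1+Y).$$
On $[0,\pi]$ the curve $\xi$ is $O(s^2)$-close in $C^1$ to its Kepler orbit.

Put $\alpha(y)=(1-y)^2(1-y^2)^{-3/2}$. This is the derivative of the true anomaly with respect to the mean anomaly at $\pi$. As $s\to0$, the map
$$\Big(\frac{\theta(\pi)-\pi}\varphi-1,\ \ \frac{\dot r(\pi)}\varphi,\ \ \frac{\psi(\pi)}\varphi-1,\ \ \frac{\dot\rho(\pi)}{\pi s^2\rho_0}\Big)$$
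converges uniformly on the cube to
$$\Big((1+x)\alpha(y)-1,\ \ -\frac{(1+x)\,y\,\alpha(y)}{\sqrt{1-y^2}},\ \ Y,\ \ (1+Y)^2-(1+X)^{-3}\Big).$$
The limit has a nondegenerate zero at the origin. By Brouwer degree, the first map has zeros that tend to the origin as $s\to0$. They give the required solutions. ∎

At each end of $[0,\pi]$ the positions lie on a line and the velocities are perpendicular to it. Reflection in that line, combined with time reversal, therefore continues the solution. Composing the two reflections gives (1.3).

If $s=l/n$ with $n>0$, then in time $2\pi n$ the vector $\xi$ makes $n+l$ turns and $\eta$ makes $l$ turns. A loop with these winding numbers in the region $0<r<\rho/2$ has type $A_{12}^n\Delta^{2l}$. Of Theorem 1.1, only the thickness estimate remains to be proved.

## 3. Thickness and classification of periodic solutions

Write $\tau=\tau_{12}$, $e=|\zeta|$ and $b=\frac{15}{16}m_3(m_1-m_2)$. In our units,
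$$\tau(s)=\frac{|b|}{|s|\rho^4}+\frac74\,\frac{m_3}{\rho^3}\qquad\text{when }\rho^3=M/s^2.\tag{3.1}$$

### 3.1 Drift of the Laplace vector

**Lemma 3.1.** *Suppose that $\rho$ is large, $|\dot\eta|\le1$, $\frac12\le L\le2$ and $e\le\frac12$. There is a function $S$ of the phase point, with*
$$S=-\frac{m_3L^6}{4\rho^3}\big(2w-9u^2\bar w-\bar u^2w^3\big)+O(\rho^{-4}),\tag{3.2}$$
*such that $Z=\zeta-S$ satisfies*
$$\dot Z=-\frac{ibL^5}{\rho^4}\,u+O\big(e\rho^{-3}+|\dot\rho|\rho^{-4}+\rho^{-5}\big).\tag{3.3}$$
*If $u$ and $w$ lie on one line through the origin, then $S$ lies on that line.*

*Proof.* We have $\xi=L^2w+O(e)$, $\dot\xi=iw/L+O(e)$ and $\dot\theta=L^{-3}+O(e)$. So (2.4) gives
$$\dot\zeta=-\tfrac{iL}2\,(3F-w^2\bar F)+O(e\rho^{-3}).$$
Inserting (2.3), we find, up to $O(e\rho^{-3}+\rho^{-5})$,
$$\dot\zeta=-\frac{im_3L^3}{4\rho^3}\big(2w+9u^2\bar w-3\bar u^2w^3\big)-\frac{ibL^5}{5\rho^4}\big(5u+\bar uw^2+15u^3\bar w^2-5\bar u^3w^4\big).$$
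Apart from the main term of (3.3), each term has the form $-i\,c\,u^{1-j}w^j$, with $j\neq0$ and $c=c(L,\rho)$ real. Let $S$ be the sum of the corresponding terms
$$-\frac{c\,u^{1-j}w^j}{(1-j)\dot\psi+jL^{-3}} .$$
Since $\dot\psi=O(\rho^{-1})$, we get (3.2). To differentiate $S$, use $\dot L=O(\rho^{-3})$ and $\ddot\psi=O(\rho^{-5}+|\dot\rho|\rho^{-2})$. This gives (3.3). The last assertion holds because the coefficients are real and each monomial has total degree one. ∎

### 3.2 Oscillation of the potential

**Lemma 3.2.** *Consider a sequence of solutions on intervals $[t_0,t_0+7]$, along which, uniformly,*
$$L\to1,\quad e\to0,\quad\rho\to\infty,\quad\dot\eta\to0,\quad\rho\dot\rho\to0 .$$
*Put $\varepsilon=m_3\rho(t_0)^{-3}$ and $Z_0=Z(t_0)$. Then, on the interval,*
$$U/\kappa=\text{const}+\operatorname{Re}(\bar Z_0w)+\tfrac74\varepsilon\cos2D+o(\varepsilon+|Z_0|).\tag{3.4}$$
*Consequently, if the thickness $k$ tends to zero, then $k\ge(1-o(1))\max(|Z_0|,\frac74\varepsilon)$.*

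*Proof.* By (3.3), $Z=Z_0+o(\varepsilon)$. By (3.2),
$$\operatorname{Re}(\bar Sw)=\varepsilon\big(-\tfrac12+\tfrac52\cos2D\big)+o(\varepsilon).$$
Next, $\dot L=-\frac32\varepsilon\sin2D+o(\varepsilon)$ and $\dot D\to1$. Hence
$$L=\text{const}+\tfrac34\varepsilon\cos2D+o(\varepsilon).$$
The first identity in (2.4) now gives
$$1/r=\text{const}+\operatorname{Re}(\bar Z_0w)+\big(\tfrac52-\tfrac32\big)\varepsilon\cos2D+o(\varepsilon+|Z_0|).$$
The term $m_3/\rho$ in (2.1) varies by $o(\varepsilon)$, because $\rho\dot\rho\to0$. The third term of (2.1) contributes a constant plus $\frac34\varepsilon\cos 2D$ to $U/\kappa$. This proves (3.4).

On the interval, $\theta$ covers a full turn while $\psi$ varies by $o(1)$. Take the difference and the mean of (3.4) at $\theta$ and $\theta+\pi$. These show that the oscillation of $U/\kappa$ is at least $(2-o(1))\max(|Z_0|,\frac74\varepsilon)$. Since $U/\kappa\to1$, that oscillation is at most $(2+o(1))k$. ∎

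### 3.3 Thickness of the solutions of Theorem 2.1

*End of the proof of Theorem 1.1.* By (2.2) and $\dot\rho(0)=0$, we have $\dot\rho=O(\rho^{-2})$. With (2.5), this shows that both lemmas apply.

The boundary conditions and Lemma 3.1 give $Z(0)\in\mathbb R$ and $Z(\pi)\in e^{i\varphi}\mathbb R$. By (3.3), $\sup e=O(|Z(0)|+s^2)$. Integrate (3.3) over $[0,\pi]$ and take the component perpendicular to $e^{i\varphi}$. Then
$$|Z(0)\sin\varphi|=(1+o(1))\,\pi|b|\rho^{-4}+O\big(s^2|Z(0)|+|s|^{10/3}\big),$$
so that
$$|Z(0)|=(1+o(1))\frac{|b|}{|s|\rho^4}+O(|s|^{7/3}).$$
The functions $I$ and $U$ have period $2\pi$, so $U$ has mean $2h$ by (1.1). The two oscillating terms of (3.4) have mean $o(\varepsilon+|Z_0|)$ over this period. The thickness is therefore at most $(1+o(1))(|Z(0)|+\frac74\varepsilon)$. By (3.1), this equals $(1+o(1))\tau(s)$. ∎

### 3.4 Classification according to $(n,l)$

**Lemma 3.3.** *Every sequence of periodic solutions with thickness tending to zero has a subsequence of one of the following kinds.*

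(a) *Each solution has type $\Delta^{2l}$ with $l\ne0$.*

(b) *After relabeling the bodies, scaling to $h=\kappa/2$, and possibly reversing time, we have, uniformly on $\mathbb R$,*
$$\rho\to\infty,\qquad L\to1,\qquad e\to0,\qquad\dot\eta\to0 .$$

*Proof.* Scale first to $h=1$. Then $U\to2$ uniformly. So the mutual distances are bounded below and the velocities are bounded.

Suppose that $I$ stays bounded along some sequence of times. Translate these times to $0$. A subsequence converges locally in $C^1$ to a solution on $\mathbb R$ with $U\equiv2$. By (1.1), its moment of inertia is affine in $t$ and nonnegative, hence constant. Moeckel's theorem [6] states that a planar three-body solution with constant $I$ is a relative equilibrium.

Up to rotation there are finitely many relative equilibria with $h=1$. Let $R$ bound their moments of inertia. By the previous paragraph, late members of the sequence never have $I=R+1$.

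If $I<R+1$ at all times, the same compactness shows that the phase point stays uniformly close to the set of relative equilibria. Then the shape $\eta/\xi$ remains in a small disc around one central configuration, and $\dot\theta$ does not vanish. This is (a).

If $I>R+1$ at all times, the same compactness gives $\inf I\to\infty$. Since $U\to2$, exactly one mutual distance is bounded at each time. By continuity it is always the same one, and we call it $r$. Rescale to $h=\kappa/2$. Then $U\to\kappa$, so $r\to1$ uniformly.

Now $\ddot r=L^2/r^3-1/r^2+o(1)$ is bounded, and $\dot L\to0$. It follows that $\dot r\to0$ and $L^2\to1$, and so $e\to0$. The sign of $L$ is constant, and time reversal makes it positive. Conservation of energy then gives $\dot\eta\to0$. ∎

*Proof of Theorem 1.2.* Part 1 is realized by relative equilibria.

Consider a sequence of kind (b), with thickness $k\to0$. Its types are $A_{12}^n\Delta^{2l}$, where $n+l$ and $l$ are the winding numbers of $\xi$ and $\eta$. Let $\rho$ attain its minimum $\rho_0$ at $t=0$, and put $\omega=(M/\rho_0^3)^{1/2}$.

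*Step 1: $l\neq0$ and $|l/n|\le C\omega$.* Since $L\to1$ and $\kappa L+\nu\Lambda$ is conserved, $\Lambda$ varies by $o(1)$ on $\mathbb R$. The inequality $\ddot\rho(0)\ge0$ gives $\Lambda^2\ge(1-o(1))M\rho_0$. So $\Lambda$ has constant sign, and $l\ne0$.

Let $\Lambda_1=\min|\Lambda|$. By (2.2), $\ddot\rho\ge\Lambda_1^2/\rho^3-M'/\rho^2$ with a constant $M'=M+o(1)$. Suppose that $\Lambda_1^2>2M'\rho_0$. Then $\ddot\rho(0)>0$, and as long as $\rho$ increases,
$$\tfrac12\dot\rho^2\ge\Big(\frac1{\rho_0}-\frac1\rho\Big)\Big(\frac{\Lambda_1^2}{2}\Big(\frac1{\rho_0}+\frac1\rho\Big)-M'\Big)>0 .$$
So $\dot\rho$ never vanishes again, which contradicts periodicity. Hence $|\dot\psi|\le|\Lambda|/\rho_0^2\le C\omega$. Since $\dot\theta\to1$, we get $|l/n|\le C\omega\to0$. Together with Lemma 3.3, this proves part 3.

*Step 2: if $k\le\tau(l/n)$ along the sequence, then $k\ge(1-o(1))\tau(l/n)$.* By Step 1, $k=O(\rho_0^{-5/2})$. Work on $[0,T]$ with $T=2\pi/\omega$. We integrate (1.1), using $\dot I=2\kappa r\dot r+2\nu\rho\dot\rho$ and $\dot\rho(0)=0$. This gives
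$$\rho\dot\rho=O(kT)+o(1)=o(1),\qquad \rho=(1+o(1))\rho_0 .$$
Integrating the equation for $\ddot\rho$ over $[0,T]$ now gives $\Lambda^2=(1+o(1))M\rho_0$. Therefore $|\dot\psi|=(1+o(1))\omega$ on $[0,T]$, and $|\dot\psi|\le(1+o(1))\omega$ on $\mathbb R$. In particular,
$$|l/n|\le(1+o(1))\,\omega.\tag{3.5}$$

Lemma 3.2 applies for every $t_0\in[0,T-7]$. It gives
$$k\ge(1-o(1))\max\Big(\max_{[0,T-7]}|Z|,\ \ \frac74\,\frac{m_3}{\rho_0^3}\Big).\tag{3.6}$$
If $b=0$, this says that $k\ge(1-o(1))\tau(\omega)$.

If $b\ne0$, note that (3.6) also gives $e=O(\rho_0^{-5/2})$ on $[0,T-7]$. The error term in (3.3) is then $O(\rho_0^{-5})$. Over $[0,T/2]$ the vector $u$ makes half a turn, up to $o(1)$. Hence
$$|Z(T/2)-Z(0)|=(2+o(1))\frac{|b|}{\omega\rho_0^4}.$$
By (3.6) and (3.1), again $k\ge(1-o(1))\tau(\omega)$. In both cases (3.5) completes Step 2.

*Step 3.* Theorem 1.1 gives the upper bound in part 2. For $n<0$ we use time reversal, which changes $(n,l)$ to $(-n,-l)$.

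For the lower bound, observe that the types $A_{ij}^n\Delta^{2l}$ with $n\ne0$ are non-central and pairwise distinct. Indeed, the winding numbers of the three pairs are $n+l,\ l,\ l$. So a sequence of solutions of types $A_{12}^n\Delta^{2l}$ with thickness tending to zero is of kind (b) for the pair $1,2$, with the same $(n,l)$ up to time reversal. Step 2 rules out a sequence with $l/n\to0$ and $k\le(1-\delta)\tau(l/n)$, for any fixed $\delta>0$. ∎

## 4. Other solutions obtained by reflection: the isosceles problem

In this section $r$ is the distance of the binary members from the axis, and $d=\sqrt{r^2+z^2}$. If the binary turns with angular velocity $c/r^2$, the equations of motion are
$$\ddot r=\frac{c^2}{r^3}-\frac m{4r^2}-\frac{m_3r}{d^3},\qquad\ddot z=-\frac{Mz}{d^3}.$$
On an elastic solution of radius $a$, we have $c^2=ma/4$ and $\dot r\to0$.

Choose units with $m=4$ and $a=1$, and take $c=1$. Then $m_3=\mu$ is four times the mass ratio, $M=8+\mu$, and $U=8/r+8\mu/d$. Put $\chi=(1/r-1)+i\dot r$. The radial equation and the conservation of energy become
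$$\dot\chi=\frac{i\chi}{r^2}-\frac{i\mu r}{d^3},\tag{4.1}$$
$$|\chi|^2+\frac\mu M\dot z^2=\frac\mu Mv^2+\frac{2\mu}d .\tag{4.2}$$
Here $v\ge0$ is the limit of $|\dot z|$ when $\chi\to0$ and $|z|\to\infty$. In the original units,
$$a/a_*=1-\mu v^2/M.\tag{4.3}$$
Thus the radii $a<a_*$ correspond to the connected parameter domain
$$\mathcal D=\{(\mu,v):\ \mu>0,\ v>0,\ \mu v^2<M\}.$$
By (4.2), $r$ is bounded above and away from zero, locally uniformly in the parameters. In particular, solutions exist for all time.

### 4.1 The incoming solution and its symmetries

Call a solution *incoming* if $r\to1$ and $z\to-\infty$ as $t\to-\infty$.

**Lemma 4.1.** *For each $(\mu,v)\in\mathcal D$ there is an incoming solution $\gamma_{\mu,v}$. It is unique up to time translation, and it depends analytically on $(\mu,v)$.*

*Proof.* Put $x=r-1$, $z_0(t)=vt-Mv^{-2}\log|t|$ and $y=z-z_0$. Put $N(x)=r^{-3}-r^{-2}+x=O(x^2)$. Consider the equations
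$$x(t)=\int_{-\infty}^t\sin(t-t')\Big(N(x)-\frac{\mu r}{d^3}\Big)dt',\qquad y(t)=\int_{-\infty}^t(t-t')\Big(-\frac{Mz}{d^3}-\ddot z_0\Big)dt'$$
on $(-\infty,-T]$, in the ball $|x|\le|t|^{-3/2}$, $|y|\le|t|^{-1/2}$.

The right sides are $O(t^{-2})$ and $O(|t|^{-1}\log|t|)$. Their Lipschitz constant in the weighted norm is $O(T^{-1/2})$. If we write $d=-z(1+r^2/z^2)^{1/2}$, these bounds hold uniformly for complex $(\mu,v)$ near any point of $\mathcal D$. The contraction principle gives existence and analytic dependence.

Now take any incoming solution. It has $\chi\to0$ and $\dot z\to v$. By (4.1), $\chi=O(t^{-2})$. From $\ddot z=O(t^{-2})$ we get $z=vt+O(\log|t|)$, and then $\ddot z-\ddot z_0=O(|t|^{-3}\log|t|)$. After a time translation, $y=O(|t|^{-1}\log|t|)$. The solution therefore lies in the ball for large $T$ and satisfies the integral equations. This proves uniqueness. ∎

This proves Theorem 1.3(1).

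The function $z$ has at least one zero, and all its zeros are simple. Between consecutive zeros there is exactly one *turning time*, where $\dot z=0$, and there are no other turning times. After a last zero, if there is one, $|z|$ is concave and positive. It then increases to infinity, because $r$ is bounded.

Suppose that $\gamma_{\mu,v}$ is elastic. Then one of $(r(-t),\pm z(-t))$ is incoming, so it is a time translate of $\gamma_{\mu,v}$. Hence $\dot r=0$ at a zero of $z$ or at a turning time. Conversely, if $\dot r=0$ at such a time, reflection about that time shows that $\gamma_{\mu,v}$ is elastic.

We encode this in two families of analytic functions.

- Let $W_{2n-1}\subset\mathcal D$ be the open set where $z$ has at least $n$ zeros. On it, let $F_{2n-1}$ be the value of $\dot r$ at the $n$-th zero.
- Let $W_{2n}$ be the open set where $z$ has at least $n+1$ zeros. On it, let $F_{2n}$ be the value of $\dot r$ at the $n$-th turning time.

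Then $G_p=\{F_p=0\}\subset W_p$ is exactly the set of elastic parameters for which $z$ has $p$ zeros. In particular, the sets $G_p$ are disjoint.

### 4.2 Long excursions

Consider an interval on which $z$ is monotone, $|z|\ge H\ge1$ and $r\le R$. There $|\ddot z|\ge c_R/z^2$, so $\dot z^2\ge2c_R(1/|z|-1/\sup|z|)$. Integrating with respect to $1/|z|$ gives
$$\int|z|^{-3}\,dt\le C_RH^{-3/2}.\tag{4.4}$$
The next lemma uses the winding of the binary's phase during a long excursion, an idea of Sitnikov and Alekseev [13, 1, 10].

**Lemma 4.2.** *Let $P(\sigma)$, $0\le\sigma\le1$, be a path in $\mathcal D$. Suppose that $z$ has exactly $j$ zeros at $P(1)$, and more than $j$ zeros for $\sigma<1$. Then $F_{2j}(P(\sigma))$ takes both zero and nonzero values for $\sigma$ arbitrarily close to $1$.*

*Proof.* Take $H$ large. Choose a time $T$ after the last zero for $P(1)$, with $|z(T)|>H$. For $\sigma$ near 1, the $j$-th turning time $t_\sigma$ exceeds $T$, is continuous in $\sigma$, and tends to infinity.

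By (4.2), $|\chi(t_\sigma)|^2\ge\mu v^2/M$. By (4.1) and (4.4), $|\chi|$ varies by $O(H^{-3/2})$ on $[T,t_\sigma]$. So for large $H$ it is bounded below there, and
$$\frac d{dt}\arg\chi\ \ge\ \frac1{r^2}-\frac{\mu r}{d^3|\chi|}\ \ge\ \text{const}>0 .\tag{4.5}$$
Thus $\arg\chi(t_\sigma)$ is continuous in $\sigma$ and tends to infinity. Since $\dot r=\operatorname{Im}\chi$, the lemma follows. ∎

**Lemma 4.3.** *If a path in $\mathcal D$ lies in $G_p$ for $\sigma<1$, then its endpoint lies in $W_p$.*

*Proof.* Otherwise Lemma 4.2 applies for some $j$. The path meets $G_{2j}$, so $p=2j$. It also contains points where $F_{2j}\neq0$, which is a contradiction. ∎

### 4.3 A light third body

**Lemma 4.4.** *There is an absolute constant $C$ such that, for small $\mu$, every incoming solution with $v\ge0$ has the following properties.*

1. *At the first zero of $z$, $\dot r<0$.*
2. *If $v^2>C\mu$, then $z$ has exactly one zero.*
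3. *If $v^2<\mu/25$, then $z$ has at least two zeros.*
4. *If $v\le1$, then $U<8$ at some time.*

*Proof.* Put the first zero at $t=0$. Let $t_1\le\infty$ be the first turning time, and let $\vartheta(t)=\int_0^tr^{-2}dt'$. By (4.1),
$$\chi(t)\,e^{-i\vartheta(t)}=-i\mu\int_{-\infty}^te^{-i\vartheta}\,\frac r{d^3}\,dt'.\tag{4.6}$$

As long as $t<t_1$ and $|\chi|<\sqrt\mu/2$, we have $\frac23\le r\le2$. Also (4.2) gives $\dot z^2\ge5$ where $|z|\le1$. With (4.4), this bounds the integral in (4.6) by an absolute constant. For small $\mu$, a continuity argument therefore gives
$$|\chi|\le C_1\mu\quad\text{on }(-\infty,t_1).\tag{4.7}$$
If $t_1<\infty$, then (4.2) gives $\mu v^2/M\le C_1^2\mu^2$. This proves 2.

Fix a large constant $H>14$. By (4.7), $r=1+O(\mu)$ before $t_1$. Hence, uniformly in $v$ as $\mu\to0$,
$$\dot z^2=(1+o(1))\Big(v^2+\frac{16}{\sqrt{1+z^2}}\Big)\qquad\text{for }-\infty<z\le H,\ t<t_1 .$$
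For $z\le0$ this follows by integrating the equation for $\ddot z$. For $0\le z\le H$ it follows from (4.2).

Put $V=\dot z(0)$. In this range, $1-o(1)\le V/\dot z\le(1+o(1))(1+z^2)^{1/4}$. For $|z|\le2$ we have $|\vartheta|\le\frac12\,5^{1/4}+o(1)<0.76$, so $\cos\vartheta>0.7$. On each of the two stretches $z\le0$ and $0\le z\le H$, it follows that
$$V\int\cos\vartheta\,\frac r{d^3}\,dt\ \ge\ 0.7\int_0^2\frac{dz}{(1+z^2)^{3/2}}-\int_2^\infty\frac{dz}{z^{5/2}}-o(1)\ >\ \frac13 .\tag{4.8}$$
Taking imaginary parts in (4.6) at $t=0$ proves 1.

Now let $v\le1$, so that $V\le4.2$. By (4.6) and (4.8), $|\chi|\ge\mu/7$ when $z=H$. By (4.4), if $H$ was chosen large enough, $|\chi|\ge\mu/14$ from then until $t_1$. If $t_1=\infty$, let $d\to\infty$ in (4.2). This gives $v^2\ge M\mu/196\ge\mu/25$, which proves 3.

On this last stretch, (4.5) shows that $\arg\chi$ increases at rate at least $1/5$. The stretch lasts an arbitrarily long time when $\mu$ is small. Indeed, $\dot z\le5$, and if $t_1<\infty$, then (4.2) and (4.7) give $d(t_1)\ge2/(C_1^2\mu)$. So $\chi=-|\chi|$ at some time on the stretch. At that time,
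$$U\le8\big(1-\mu/14+\mu/H\big)<8 .$$
This proves 4. ∎

*Proof of Theorem 1.3(2) and (3).* Fix $\mu$, and suppose that uncountably many values of $v$ are elastic. Then some $F_p(\mu,\cdot)$ vanishes identically on a component of its domain. By Lemma 4.3, that component is the whole interval $0<v<\sqrt{M/\mu}$. Call such a $\mu$ *exceptional*. By Lemma 4.4(1) and (2), the point $(\mu,1)$ is not elastic for small $\mu$. So small values of $\mu$ are not exceptional.

Suppose that there are uncountably many exceptional values. Uncountably many of them share the same $p$, and one of these is an accumulation point of the others. The analytic function $F_p$ then vanishes on an open set, and hence on a component of $W_p$. By Lemma 4.3 and the connectedness of $\mathcal D$, this component is all of $\mathcal D$. This is impossible for small $\mu$. In view of (4.3), part 2 is proved.

Finally, let $\mu$ be small. By Lemma 4.4(1) and (2), every elastic solution has $v^2\le C\mu$. By (4.3), this gives the stated interval of radii. Lemma 4.4(4) gives the assertion about $U$, since $m^2/(2a)=8$ in our units.

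By Lemma 4.4(3) and (2), the function $z$ has at least two zeros for small $v>0$, and exactly one zero for $v=1$. Apply Lemma 4.2, with $j=1$, as $v$ increases to the first value with exactly one zero. We obtain infinitely many points of $G_2$, and so infinitely many radii. They form a countable set because $\mu$ is not exceptional. ∎
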